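\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{{\cal S}}
\newcommand{\Q}{{\cal Q}}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}\ }
\newcommand{\pf}{\medskip\noindent{\it Proof.}\ }
\newcommand{\epf}{\hfill$\Box$\medskip}

\title{A short proof that myopic equilibria have the spanning property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:}
Simon, Spie\.z and Toru\'nczyk showed that the spanning property passes from the payoffs of a parametrized family of games to its myopic equilibria, and from the continuation payoffs of a game bundle to its equilibrium payoffs. We give a short proof of both statements. It rests on an intermediate value theorem for spanning correspondences, which follows from exactness and excision, and on an explicit continuous map whose fixed points are exactly the equilibria. No intersection theory, general position or approximation is used, and the parameters need not lie in a manifold.

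\section{Introduction}

Suppose that every action in a game has its own payoff, which may depend on the whole strategy profile in a non-linear and multi-valued way. A profile is a myopic equilibrium if each player uses only actions whose payoff is highest. Such payoffs arise when play continues after the game and the continuation depends on what the players have come to believe. Their sets of values need not be convex. The substitute for convexity is the spanning property of Simon, Spie\.z and Toru\'nczyk (2002), which asks that the graph of a correspondence carry a cycle covering its domain once, modulo 2.

The main result of Simon, Spie\.z and Toru\'nczyk (2020b), in the line of the Structure Theorem of Kohlberg and Mertens (1986), is that myopic equilibria inherit this property from the payoffs. It has two forms, one for parametrized games (their Theorem 4 and Corollary 3) and one for game bundles (their Theorem 5). They derive the first from a theorem on intersections of correspondences. That theorem uses the intersection pairing, the doubling of manifolds and an exhaustion result of Kirby and Siebenmann, and its application uses a compactification and the Vietoris theorem. For the second form they also treat compositions, fibrewise products and weighted sums, perturb the payoffs at events of small probability, and pass to a limit.

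We obtain both forms from one observation. If a correspondence spans $W\times[0,1]$ and $g$ is a continuous function from its graph to $[0,1]$, then the part of the graph where $g$ equals the $[0,1]$--coordinate spans $W$. Applying this to one coordinate after another shows that spanning passes to sets of fixed points. It then remains to write the equilibria as the fixed points of a continuous map. For game bundles the obstacle is that conditional probabilities are discontinuous, and the next example shows how to get around it.

\head{Example 1:}
An event consists of two terminal points, reached with probabilities $a$ and $b$. The conditional probability $a/(a+b)$ of the first has no limit at $a=b=0$. Instead of computing it, introduce a free variable $\mu\in[0,1]$ and consider
$$\mu\mapsto a+(1-a-b)\mu .$$
This is a self-map of $[0,1]$ which depends continuously on $(a,b)$. If $a+b>0$ its only fixed point is $a/(a+b)$, and if $a+b=0$ every point is fixed. The definition of equilibrium asks for just this: Bayes' rule where it applies, and an arbitrary belief elsewhere.

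\bigskip
The ingredients have a long history. Fixed point theorems with parameters go back to Browder (1960). Dold (1976) treats families of maps cohomologically, and Mertens (1992) shows that homologically essential maps onto manifolds remain essential under fibred products. Our Theorem 1 is a result of this kind. Cutting a cube one coordinate at a time is familiar from dimension theory (Hurewicz and Wallman (1941)) and from the Poincar\'e--Miranda theorem, of which Kulpa, Socha and Turza\'nski (2000) give a one-parameter version. Our Lemma 2 is a Mayer--Vietoris argument of the classical type. Myopic equilibria were already viewed as fixed points, by means of the nearest-point retraction, in Simon, Spie\.z and Toru\'nczyk (2020a); we use the map of Nash (1951). Beliefs appear as variables alongside the strategies in Kreps and Wilson (1982). Our contribution is to combine these ideas into a direct proof, which assumes only textbook properties of homology.

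Section 2 contains the fixed point theorem and the result on parametrized games. Section 3 treats game bundles, and Section 4 discusses the reach of the method.

\section{The spanning property of fixed point sets}

All spaces are metrizable, and $I=[0,1]$. A {\sl correspondence} from $W$ to $Y$ is a compact set $F\subset W\times Y$. We write $F(w)$ for its value at $w$, and $F|Z=F\cap(Z\times Y)$ for $Z\subset W$. The letter $H$ denotes \v Cech homology with coefficients in $\Z_2$, all degrees taken together. We need the following standard properties.

\head{Fact 1.}{\it Let all the spaces below be compact.

\smallskip
a) (Exactness.) For $Z''\subset Z'\subset Z$ there is a natural exact sequence
$$\cdots\to H(Z',Z'')\to H(Z,Z'')\to H(Z,Z')\stackrel{\partial}{\to}H(Z',Z'')\to\cdots$$

b) (Excision.) For subsets $Z,Z'$ of one space, inclusion induces an isomorphism $H(Z,Z\cap Z')\to H(Z\cup Z',Z')$.

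\smallskip
c) (Products.) There is a natural, associative and commutative product
$$H(Z,Z')\times H(Y,Y')\to H(Z\times Y,\ Z'\times Y\cup Z\times Y').$$
The product of the fundamental classes of two manifolds is the fundamental class of their product. If $\omega\in H(Z,Z')$ and $L_i=Z'\times I\cup Z\times\{i\}$ for $i=0,1$, then the composition
$$H(Z\times I,L_0\cup L_1)\stackrel{\partial}{\to}H(L_0\cup L_1,L_1)\cong H(L_0,Z'\times I)\to H(Z,Z'),$$
whose last map is induced by projection, sends $\omega\times[I]$ to $\omega$.}

\medskip
For a) and b) see Eilenberg and Steenrod (1952, Chapters IX and X). For polyhedra c) is in Dold (1972, \S VII.2 and \S VIII.2), and it extends to compact pairs by taking inverse limits. Its last assertion expresses the rule $\partial(c\times I)=\partial c\times I+c\times\{0\}+c\times\{1\}$ for chains modulo 2.

\medskip
By a {\sl parameter space} we mean a compact space $W$ together with a closed subset $\delta W$ and a class $[W]\in H(W,\delta W)$. A correspondence $F\subset W\times Y$ has the {\sl spanning property}, or {\sl property $\Sp$ for $W$}, if some class in $H(F,F|\delta W)$ projects to $[W]$. Parameter spaces are multiplied by the rule
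$$\delta(W\times W')=\delta W\times W'\cup W\times\delta W',\qquad [W\times W']=[W]\times[W'].$$
A compact manifold is always taken with its boundary and its fundamental class, which by Fact 1c) agrees with this rule. This applies in particular to non-empty compact convex subsets of Euclidean spaces.

\head{Remark.}
In Simon, Spie\.z and Toru\'nczyk (2020b), $W$ is a compact subset of a compact manifold $M$. If $U$ is the set of points of $M\setminus\delta M$ interior to $W$, then $\delta W=\overline U\setminus U$, and $[W]$ is the image of $[M]$ under
$$H(M,\delta M)\to H(M,M\setminus U)\cong H(\overline U,\delta W)\to H(W,\delta W).$$
For $K$ compact and convex, this recipe applied to $W\times K\subset M\times K$ gives the boundary $\delta W\times K\cup\overline U\times\delta K$, which is contained in ours. By naturality of the product, the inclusion sends the class it gives to $[W]\times[K]$. So property $\Sp$ for $W\times K$ in their sense implies it in ours, while for $W$ the two notions coincide.

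\head{Lemma 1.}{\it Let $F\subset W\times Y$ have property $\Sp$ for $W$.

a) If $h:F\to Y'$ is continuous, then $\{(w,h(w,y)):(w,y)\in F\}$ has property $\Sp$ for $W$.

b) If $F'$ has property $\Sp$ for $W'$, then $F\times F'$ has it for $W\times W'$.}

\pf a) The projection of $F$ to $W$ factors through the new correspondence. b) If $\alpha$ projects to $[W]$ and $\alpha'$ to $[W']$, then $\alpha\times\alpha'$ projects to $[W]\times[W']$. \epf

The next lemma is the topological core of the proof. When $W$ is a point and $F$ is the graph of a continuous function on $I$, it reduces to the intermediate value theorem.

\head{Lemma 2.}{\it Let $F\subset W\times I\times Y$ have property $\Sp$ for $W\times I$, and let $g:F\to I$ be continuous. Then $E=\{(w,t,y)\in F: g(w,t,y)=t\}$ has property $\Sp$ for $W$.}

\pf Let $B=F|(\delta W\times I)$, and define compact subsets of $F$ by
$$F_0=B\cup\{t=0\},\qquad F_1=B\cup\{t=1\},$$
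$$P_0=B\cup\{t\le g\},\qquad P_1=B\cup\{t\ge g\}.$$
Then $F_i\subset P_i$, $\ F_0\cap F_1=B$, $\ P_0\cup P_1=F$ and $P_0\cap P_1=B\cup E$.

Choose $\alpha\in H(F,F_0\cup F_1)$ projecting to $[W]\times[I]$, and let $\beta$ be its image under
$$H(F,F_0\cup F_1)\stackrel{\partial}{\to}H(F_0\cup F_1,F_1)\cong H(F_0,B).$$
By naturality and Fact 1c), $\beta$ projects to $[W]$.

By exactness $\beta$ vanishes in $H(F,F_1)$. Hence it vanishes in $H(F,P_1)$, and so, by excision, in $H(P_0,B\cup E)$. By exactness again, the image of $\beta$ in $H(P_0,B)$ comes from a class $\gamma$ in $H(B\cup E,B)\cong H(E,E|\delta W)$. Since the projection maps $(P_0,B)$ into $(W,\delta W)$, the classes $\gamma$ and $\beta$ have the same projection, namely $[W]$. \epf

\head{Theorem 1.}{\it Let $W$ be a parameter space and $K$ a non-empty compact convex subset of a Euclidean space. Let $F\subset W\times K\times Y$ have property $\Sp$ for $W\times K$, and let $f:F\to K$ be continuous. Then
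$${\rm Fix}(f)=\{(w,x,y)\in F: f(w,x,y)=x\}$$
has property $\Sp$ for $W$.}

\pf The set $K$ is homeomorphic to a cube, and homeomorphisms preserve boundaries and fundamental classes. So we may take $K=I^k$ and $f=(f_1,\dots,f_k)$. Let $E_j$ be the set of points of $F$ at which $f_i=x_i$ for all $i>j$. Then $E_k=F$ has property $\Sp$ for $W\times I^k$. If $j\ge1$ and $E_j$ has it for $W\times I^j$, then $E_{j-1}$ has it for $W\times I^{j-1}$, by Lemma 2 with $t=x_j$ and $g=f_j$. Finally, $E_0={\rm Fix}(f)$. \epf

Taking $W$ to be a point and $f$ to be constant, we see that a correspondence with property $\Sp$ for $K$ has no empty values.

\medskip
We turn to games. For a finite set $A$, let $\Delta(A)\subset\R^A$ be the simplex of probability distributions on $A$. Let $A$ be the disjoint union of non-empty sets $A_n$ of actions, one for each player $n\in N$, and put $\Delta=\prod_n\Delta(A_n)$. Call a pair $(\sigma,v)\in\Delta\times\R^A$ {\sl myopic} if
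\begin{equation}\label{myopic}
\sigma^a>0\ \Longrightarrow\ v^a=\max_{b\in A_n}v^b\qquad\mbox{for all }n\in N,\ a\in A_n .
\end{equation}
The payoff of player $n$ is $u^n(\sigma,v)=\sum_{a\in A_n}\sigma^av^a$. For a myopic pair it equals the maximum in (\ref{myopic}).

\head{Lemma 3 (Nash).}{\it There is a continuous map $\nu:\Delta\times\R^A\to\Delta$ such that $\nu(\sigma,v)=\sigma$ if and only if $(\sigma,v)$ is myopic.}

\pf For $a\in A_n$ put
$$c^a=\max\{0,\,v^a-u^n\},\qquad c_n=\sum_{b\in A_n}c^b,\qquad \nu(\sigma,v)^a=\frac{\sigma^a+c^a}{1+c_n}.$$
As $u^n$ is an average, the pair is myopic exactly when all $c_n$ vanish, and then $\nu(\sigma,v)=\sigma$. Conversely, if $\nu(\sigma,v)=\sigma$ then $c^a=\sigma^ac_n$ for all $a\in A_n$. Some $a\in A_n$ has $\sigma^a>0$ and $v^a\le u^n$, that is $c^a=0$. Hence $c_n=0$. \epf

The following are Theorem 4 and Corollary 3 of Simon, Spie\.z and Toru\'nczyk (2020b), now with no restriction on $W$.

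\head{Theorem 2.}{\it Let $W$ be a parameter space and let $F\subset W\times\Delta\times\R^A$ have property $\Sp$ for $W\times\Delta$. Then the set of all $(w,\sigma,v)\in F$ with $(\sigma,v)$ myopic has property $\Sp$ for $W$.}

\pf Apply Theorem 1 with $K=\Delta$ and $f(w,\sigma,v)=\nu(\sigma,v)$. \epf

\head{Corollary 1.}{\it The correspondence from $W$ to $\R^N$ consisting of the points $\big(w,(\max_{a\in A_n}v^a)_{n\in N}\big)$, where $(w,\sigma,v)\in F$ and $(\sigma,v)$ is myopic, has property $\Sp$ for $W$.}

\pf Combine Theorem 2 with Lemma 1a). \epf

\section{Game bundles}

We recall the model of Simon, Spie\.z and Toru\'nczyk (2020b). A {\sl game bush} is a finite extensive form which may have several roots. Let $R$ be its set of roots and $T$ its set of terminal points. Each non-terminal vertex belongs either to Nature, which moves with fixed probabilities, or to an information set of a player $n\in N$. Each player also has a partition of $R$ and a partition of $T$, describing her knowledge at the start and at the end. Let $\Q$ be the finest common coarsening of the partitions of $T$. A {\sl game bundle} is a game bush together with a correspondence of continuation payoffs
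$$F_C\subset\Delta(C)\times\R^{C\times N}\qquad\mbox{for each }C\in\Q .$$

Let $A_n$ be the set of pure strategies of player $n$, and let $A$ and $\Delta$ be as in Section 2. A distribution $q\in\Delta(R)$ and a profile $\sigma\in\Delta$ induce a distribution $p_{q,\sigma}\in\Delta(T)$. It is a polynomial function of $(q,\sigma)$, and its continuity is all that we use about the bush.

For $y\in\R^{T\times N}$ let $y_C$ be its component in $\R^{C\times N}$. The vector $y$ is a {\sl plan} for $(q,\sigma)$ if for every $C\in\Q$ we have $y_C\in F_C(\mu_C)$ for some $\mu_C\in\Delta(C)$, where $\mu_C$ must be the conditional distribution $p_{q,\sigma}(\cdot\,|\,C)$ if $p_{q,\sigma}(C)>0$. The payoff of a pure strategy $a\in A_n$ is
$$v^a(q,\sigma,y)=\sum_{e\in T}p_{q,(a,\sigma^{-n})}(e)\,y^{e,n},$$
where $(a,\sigma^{-n})$ is $\sigma$ with the strategy of player $n$ replaced by $a$. A plan $y$ for $(q,\sigma)$ is an {\sl m-equilibrium} if the pair $(\sigma,v(q,\sigma,y))$ is myopic. Its {\sl payoff} is the vector $u(\sigma,v(q,\sigma,y))\in\R^N$.

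The assertion about payoffs below is Theorem 5 of the paper just cited.

\head{Theorem 3.}{\it Suppose that each $F_C$ has property $\Sp$ for $\Delta(C)$. Then the set of triples $(q,\sigma,y)$ such that $y$ is an m-equilibrium for $(q,\sigma)$ is compact and has property $\Sp$ for $\Delta(R)$. The same holds for the correspondence which assigns to $q$ the payoffs of its m-equilibria. In particular, every $q\in\Delta(R)$ has an m-equilibrium.}

\pf Put
$$K=\Delta\times\prod_{C\in\Q}\Delta(C),\qquad F=\Delta(R)\times\Delta\times\prod_{C\in\Q}F_C .$$
Thus $F$ consists of the points $(q,\sigma,\mu,y)$ of $\Delta(R)\times K\times\R^{T\times N}$ with $y_C\in F_C(\mu_C)$ for all $C$. The first two factors of $F$ trivially span themselves, so by Lemma 1b) $F$ has property $\Sp$ for $\Delta(R)\times K$.

Define a continuous map $f:F\to K$ by $f(q,\sigma,\mu,y)=(\hat\sigma,\hat\mu)$, where
$$\hat\sigma=\nu\big(\sigma,v(q,\sigma,y)\big),\qquad
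\hat\mu_C(e)=p_{q,\sigma}(e)+\big(1-p_{q,\sigma}(C)\big)\mu_C(e)\quad(e\in C).$$
The numbers $\hat\mu_C(e)$ are non-negative and sum to 1 over $C$, so $f$ does take its values in $K$.

The equation $\hat\mu_C=\mu_C$ says that $p_{q,\sigma}(e)=p_{q,\sigma}(C)\,\mu_C(e)$ for all $e\in C$. If $p_{q,\sigma}(C)>0$, this means that $\mu_C$ is the conditional distribution. If $p_{q,\sigma}(C)=0$, it holds for every $\mu_C$. By Lemma 3, the equation $\hat\sigma=\sigma$ says that $(\sigma,v(q,\sigma,y))$ is myopic. Therefore $y$ is an m-equilibrium for $(q,\sigma)$ if and only if $(q,\sigma,\mu,y)\in{\rm Fix}(f)$ for some $\mu$.

By Theorem 1, ${\rm Fix}(f)$ has property $\Sp$ for $\Delta(R)$. The two sets in the statement are its images under continuous maps which preserve $q$. So they are compact, and by Lemma 1a) they have property $\Sp$. The last assertion follows from the observation after Theorem 1. \epf

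\section{Further problems}

The proof of Theorem 3 multiplies correspondences only over independent variables, and ties the variables together afterwards by a fixed point equation. The same device handles composition through a compact convex set $K$. If $\Phi\subset W\times K$ has property $\Sp$ for $W$ and $\Psi\subset K\times Y$ has it for $K$, then $\Phi\times\Psi$ has it for $W\times K$. Theorem 1 applied to the map $((w,x),(x',y))\mapsto x$ imposes $x=x'$, and so $\Psi\circ\Phi$ has property $\Sp$ for $W$ by Lemma 1a).

The original proof multiplies correspondences fibrewise, over a common variable. That operation is more delicate, and it does not preserve spanning over general parameter spaces.

\head{Example 2:}
Let $W$ be a figure eight, with $\delta W=\emptyset$ and $[W]$ the sum of its two loops. Let $F_1$ consist of two disjoint circles, one above each loop. Let $F_2$ be a single circle running once around the first loop and then once around the second. Both have property $\Sp$. The correspondence $w\mapsto F_1(w)\times F_2(w)$ consists of two disjoint arcs, so it does not.

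\bigskip
We have not reproved the general theorems of Simon, Spie\.z and Toru\'nczyk (2020b) on intersections and fibrewise products over manifolds, since the main result no longer depends on them. Nor have we treated their refinement, subgame bundle perfection, which restricts play after events of probability zero. It would be interesting to know whether the perfect equilibria can also be described by a single explicit map of strategies and beliefs.

\section{References}

\begin{description}

\item Browder, F. E. (1960), On Continuity of Fixed Points under Deformations of Continuous Mappings, {\it Summa Brasiliensis Mathematicae}, {\bf 4}, pp. 183--191.

\item Dold, A. (1972), {\it Lectures on Algebraic Topology}, Springer Verlag.

\item Dold, A. (1976), The Fixed Point Transfer of Fibre-Preserving Maps, {\it Mathematische Zeitschrift}, {\bf 148}, pp. 215--244.

\item Eilenberg, S. and Steenrod, N. (1952), {\it Foundations of Algebraic Topology}, Princeton University Press.

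\item Hurewicz, W. and Wallman, H. (1941), {\it Dimension Theory}, Princeton University Press.

\item Kohlberg, E. and Mertens, J.-F. (1986), On the Strategic Stability of Equilibria, {\it Econometrica}, {\bf 54}, pp. 1003--1037.

\item Kreps, D. M. and Wilson, R. (1982), Sequential Equilibria, {\it Econometrica}, {\bf 50}, pp. 863--894.

\item Kulpa, W., Socha, L. and Turza\'nski, M. (2000), Parametric Extension of the Poincar\'e Theorem, {\it Acta Universitatis Carolinae, Mathematica et Physica}, {\bf 41} (2), pp. 39--46.

\item Mertens, J.-F. (1992), Essential Maps and Manifolds, {\it Proceedings of the American Mathematical Society}, {\bf 115}, pp. 513--525.

\item Nash, J. (1951), Non-Cooperative Games, {\it Annals of Mathematics}, {\bf 54}, pp. 286--295.

\item Simon, R. S., Spie\.z, S. and Toru\'nczyk, H. (2002), Equilibrium Existence and Topology in Some Repeated Games with Incomplete Information, {\it Transactions of the American Mathematical Society}, {\bf 354}, pp. 5005--5026.

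\item Simon, R. S., Spie\.z, S. and Toru\'nczyk, H. (2020a), Games of Incomplete Information and Myopic Equilibria, {\it Israel Journal of Mathematics}; arXiv:1801.02444.

\item Simon, R. S., Spie\.z, S. and Toru\'nczyk, H. (2020b), Myopic Equilibria, the Spanning Property, and Subgame Bundles, arXiv:2007.12876.

\end{description}

\end{document}
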